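\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{goal}[theorem]{Goal}

\newcommand{\DynFO}{\textsf{\upshape DynFO}}
\newcommand{\Member}{\textnormal{\textsc{Member}}}
\newcommand{\RangeMember}{\textnormal{\textsc{RangeMember}}}
\newcommand{\NextInK}{\textnormal{\textsc{NextInK}}}
\newcommand{\Odd}{\textnormal{\textsc{Odd}}}
\newcommand{\SG}{\mathbf{SG}}
\newcommand{\as}{\operatorname{as}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dynproblem}[4]{\begin{flushleft}\begin{tabular}{rp{0.78\textwidth}}
\textbf{Problem:}&#1\\ \textbf{Input:}&#2\\ \textbf{Changes:}&#3\\ \textbf{Queries:}&#4
\end{tabular}\end{flushleft}}

\title{Tight Work Bounds for the\\ Dynamic Complexity of Regular Languages}
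\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How many processors does it take to keep track of a regular language in constant parallel time while the letters of a string change one by one? Schmidt, Schwentick, Tantau, Vortmeier and Zeume showed that work $O(n^\epsilon)$ suffices and asked whether polylogarithmic work does. We show that it does not, and we determine the optimal bound. With $d$ quantifier blocks, every regular language can be maintained with work $O(2^{\epsilon(\log n)^{1/d}})$ for every $\epsilon>0$, and range queries for parity need work $2^{\Omega((\log n)^{1/d})}$. The lower bound is unconditional and extends to randomised, non-uniform algorithms. We also characterise the regular languages that admit polylogarithmic work, both for range queries and for membership queries. For all of them, work $O((\log n)^\epsilon)$ suffices.
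\end{abstract}

\section{Introduction}

How much work does it take to maintain a regular language, if every change and every query has to be handled in constant parallel time?

The sequential version of this question is settled. For every regular language, time $O(\log n/\log\log n)$ per operation suffices~\cite{FMS97}, and this is optimal already for the parity of prefixes~\cite{FS89}.

Constant parallel time corresponds to the class \DynFO{} of Patnaik and Immerman~\cite{PI97}. Schmidt, Schwentick, Tantau, Vortmeier and Zeume~\cite{SSTVZ21} began the study of the work of \DynFO-programs. They proved that range queries can be maintained with work $O(n^\epsilon)$ for every regular language and every $\epsilon>0$, and with work $O(\log n)$ for star-free languages. They asked whether polylogarithmic work is enough for all regular languages, and they asked for lower bounds on work that do not rest on conjectures. The bound $O(n^\epsilon)$ has since been extended to other settings, but to our knowledge it has not been lowered. We pursue two goals.

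\begin{goal}
Determine the work that is necessary and sufficient for maintaining all regular languages in constant parallel time.
\end{goal}

We show in Section~\ref{sec:upper} that programs whose formulas have $d$ quantifier blocks can maintain range queries for every regular language with work $O(2^{\epsilon(\log n)^{1/d}})$, for every $\epsilon>0$. The case $d=1$ is the bound of~\cite{SSTVZ21}. Our main result, in Section~\ref{sec:lower}, is that this is optimal for every $d$: parity requires work $2^{\Omega((\log n)^{1/d})}$. So the question about polylogarithmic work has a negative answer. The same proof yields the trade-off between time and processors: with $w$ processors, where $\log n\le w\le n$, the optimal time per operation is $\Theta(\log\log n/\log\log w)$.

\begin{goal}
Identify the regular languages that can be maintained with polylogarithmic work.
\end{goal}

We show in Section~\ref{sec:small} that for range queries these are exactly the star-free languages. For membership queries they are exactly the languages whose syntactic monoid satisfies $x^{\omega+1}yx^\omega=x^\omega yx^{\omega+1}$. In both cases work $O((\log n)^\epsilon)$ suffices for every $\epsilon>0$, which improves the bound $O(\log n)$ of~\cite{SSTVZ21}. For every other regular language, each constant-time algorithm needs work $2^{(\log n)^\delta}$ for some $\delta>0$. In Section~\ref{sec:dyck} we transfer this lower bound to Dyck languages.

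\medskip\noindent\emph{Related work.}
Work $O(n^\epsilon)$ has been achieved for regular tree languages~\cite{SST23} and for membership in Dyck languages~\cite{Alb26}. Tschirbs, Vortmeier and Zeume~\cite{TVZ23} achieve it for regular languages under operations that change polylogarithmically many positions at once. They show that under such operations polylogarithmic work is possible only for star-free languages. Our lower bound is for single changes, where the situation differs: for instance, membership in the parity language then takes constant work. Quantifier alternation in dynamic programs for regular languages is studied, without work bounds, in~\cite{BTVZ26}. The equation above governs sequential dynamic membership~\cite{FMS97,AJP21}. We name the origins of our techniques where we use them.

\section{Preliminaries}

We write $[n]=\{0,\dots,n-1\}$, and logarithms have base~2. For a language $L\subseteq\Sigma^*$ we consider the following problem from~\cite{SSTVZ21}.

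\dynproblem{$\RangeMember(L)$}
{Positions $0,\dots,n-1$, each empty or labelled by a letter; initially all are empty}
{$\textsc{set}_\sigma(i)$ labels position $i$ by $\sigma$ if it is empty; $\textsc{reset}(i)$ empties it}
{$\textsc{range}(\ell,r)$: do the letters at positions $\ell,\dots,r$ form a word in $L$?}

The problem $\Member(L)$ allows only the query for the whole string. The parity language is $\Odd=a(aa)^*$.

\paragraph{Monoids.}
Let $\eta\colon\Sigma^*\to M(L)$ be the morphism onto the syntactic monoid of a regular language $L$. Any two distinct elements $m,m'$ are \emph{separated} by some $\alpha,\alpha'\in M(L)$, which means that exactly one of $\alpha m\alpha'$ and $\alpha m'\alpha'$ lies in $\eta(L)$. We write $x^\omega$ for the idempotent power of $x$. The element $x^{\omega+1}$ generates a cyclic group with identity $x^\omega$. By Sch\"utzenberger's theorem, $L$ is star-free if and only if $x^{\omega+1}=x^\omega$ for all $x\in M(L)$, that is, if all groups in $M(L)$ are trivial.

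Following~\cite{AJP21}, $\SG$ is the class of finite monoids that satisfy
\[x^{\omega+1}yx^\omega=x^\omega yx^{\omega+1}\qquad\text{for all }x,y.\]
It contains the syntactic monoids of $\Odd$ and of all star-free languages, but not that of $(aa)^*ba^*$.

An \emph{ideal} of a finite monoid $M$ is a set $I$ with $MIM\subseteq I$. Elements $m,m'$ are in the same \emph{$\mathcal J$-class} if $MmM=Mm'M$, and $\mathcal J$-classes are ordered by inclusion of these ideals. We use two standard facts about a $\mathcal J$-class $J$. If $m,m',mm'\in J$, then $J$ contains an idempotent. If $e\in J$ is idempotent, then $eMe\cap J$ is a group with identity $e$. See~\cite{Pin86} for this background.

\paragraph{Boolean functions.}
The \emph{average sensitivity} of $f\colon\{0,1\}^k\to\{0,1\}$ is $\as(f)=\sum_{i}\Pr_x[f(x)\ne f(x^{\oplus i})]$, where $x$ is uniform and $x^{\oplus i}$ is $x$ with bit $i$ flipped. A \emph{$\pi$-random restriction} independently leaves each variable free with probability $\pi$ and otherwise fixes it to a uniform bit. We need four elementary facts.
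\begin{itemize}
\item[(S1)] $|\as(f)-\as(h)|\le 2k\Pr_x[f(x)\neq h(x)]$.
\item[(S2)] If $h$ is a function of $h_1,\dots,h_R$, then $\as(h)\le\sum_j\as(h_j)$.
\item[(S3)] If $\rho$ is $\pi$-random, then $\E[\as(f|_\rho)]=\pi\as(f)$.
\item[(S4)] If $f$ has a DNF of width at most $a$, then $\as(f)\le 2a$.
\end{itemize}
The first three hold summand by summand. For (S4), note that an input with value~1 has at most $a$ neighbours with value~0.

\begin{lemma}[H\aa stad's switching lemma \cite{Has86}, see {\cite[Section 4.4]{OD14}}]\label{lem:switch}
Let $f$ have a CNF of width at most $a$, and let $\rho$ be $\pi$-random with $\pi\le 1/5$. The probability that $f|_\rho$ has no decision tree of depth less than $s$ is at most $(5\pi a)^s$.
\end{lemma}

\section{Work-sensitive Dynamic Algorithms}

We prove upper bounds in a restrictive model and lower bounds in a liberal one. All bounds are worst-case bounds per operation.

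\subsection{Dynamic programs}

A problem is \emph{maintained in \DynFO{} with work $w$} if a common CRCW PRAM with $w$ processors carries out each operation in constant time. The PRAM has polynomially many cells of $O(\log n)$ bits, and their initial content is first-order definable from $+$ and $\times$. Exponentiation and access to the digits of a number are definable in this way~\cite{Imm99}. We encode numbers up to $n^{O(1)}$ by tuples over $[n]$, and we disregard finitely many small $n$.

For exact bounds we use the rule format of~\cite[Section 3.1]{SSTVZ21}. A program stores auxiliary relations and functions over $[n]$, with a first-order initialisation. We call a function \emph{static} if it is never updated. A query is answered by a formula. An update rule for a relation enumerates all tuples $\bar x$ with $x_i\le g_i(n)$. For each of them, quantifier-free terms name a tuple, and a formula over the old structure decides whether this tuple is in the new relation. Terms may use if-then-else.

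A \emph{$\Sigma_d$-formula} is a prenex formula with $d$ alternating, possibly empty, quantifier blocks, the first of them existential. Here every quantifier has the form $\exists z\le g(n)$ or $\forall z\le g(n)$, and all bounds $g$ and $g_i$ are first-order definable. The dual formulas are \emph{$\Pi_d$-formulas}. As in~\cite{SSTVZ21}, the work of such a formula is the product of the sizes of its quantifier ranges. The work of an update rule is that of its formula times the number of enumerated tuples. A \emph{$\Sigma_d$-program} uses only $\Sigma_d$-formulas.

\subsection{A model for lower bounds}

Fix a constant $c\ge1$. A \emph{probe algorithm} for strings of length $n$ has $w$ processors and an unbounded shared memory of $b$-bit cells, with arbitrary initial content. Every operation takes at most $t$ rounds, and every query at most $t_q\le t$ rounds.

In a round, each processor first reads $c$ cells, one after the other. When all reads are done, each processor may write to one cell, and conflicts are won by the processor with the smallest index. The actions of a processor are arbitrary functions of the current operation and of the values it has read during this operation. Each operation may also use fresh scratch cells, which initially hold~0. A query is answered positively if some processor accepts at the end.

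A \emph{randomised} probe algorithm is a probability distribution over probe algorithms with the same parameters. For every fixed sequence of operations, each answer must be correct with probability at least $2/3$.

This model covers CRCW PRAMs with any instruction set, up to a constant factor in time. By~\cite[Section 3.3]{SSTVZ21} it therefore covers all programs of that paper.

\begin{lemma}\label{lem:sim}
A $\Sigma_d$-program with work $w$ yields, for some constant $c$, a probe algorithm with $O(w)$ processors, $b=O(\log n)$, $t=O(1)$ and $t_q=d$.
\end{lemma}
\begin{proof}
Use one cell for each entry of each auxiliary relation and function. To evaluate a formula, use one processor for each assignment $(\bar z_1,\dots,\bar z_d)$ to its blocks. In round~1 the processor evaluates the quantifier-free part with $O(1)$ reads. If it finds a witness or counterexample for block $d$, it writes~1 to a scratch cell indexed by $(\bar z_1,\dots,\bar z_{d-1})$. In round~2 it reads that cell and treats block $d-1$ in the same way, and so on. In round $d$ it accepts if $\bar z_1$ is a witness. A change evaluates all its formulas like this and then writes the results.
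\end{proof}

\section{Neighbour Search with Sublogarithmic Work}

The following problem is a subroutine in Section~\ref{sec:small}. It is maintained with work $O(\log n)$ in~\cite[Lemma 4.1]{SSTVZ21}.

\dynproblem{\NextInK}{A set $K\subseteq[n]$, initially empty}
{Insert or delete an element $x$}
{$\textsc{pred}(x)$, $\textsc{succ}(x)$: the nearest element of $K$ below or above $x$, or $\bot$ if there is none}

We use a van Emde Boas tree~\cite{vEB77} that splits keys into many pieces rather than two. Such splittings also occur in sequential trade-offs, for example in~\cite{MPP05}.

\begin{lemma}\label{lem:next}
For every $\epsilon>0$, \NextInK{} can be maintained in \DynFO{} with work $O((\log n)^\epsilon)$.
\end{lemma}
\begin{proof}
Fix an integer $h\ge1/\epsilon$ and let $B=\lceil(\log n)^{1/h}\rceil$. A structure of \emph{rank} $j$ stores a set of keys with $B^j$ bits each. We need rank $h$, and rank~0 is trivial.

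At rank $j\ge1$, read a key $x$ as $B$ digits $x_1,\dots,x_B$ of $B^{j-1}$ bits. The sequences of at most $B$ digits are the nodes of a trie. For each node $v$ we store the least and greatest key with prefix $v$, denoted $\min(v)$ and $\max(v)$. They are $\bot$ if there is no such key, and then $v$ is \emph{empty}. Each inner node $v$ also has a structure $C(v)$ of rank $j-1$. It holds the last digits of all non-empty children of $v$ \emph{except the leftmost one}. All addresses have $O(\log n)$ bits, and initially everything is empty.

Let $v_0,\dots,v_B$ be the prefixes of $x$. The conditions on $v_i$ used below are monotone in $i$. So the deepest node that satisfies one of them is found in constant time with work $O(B)$.

For $\textsc{succ}(x)$, find the deepest $v_i$ with $\max(v_i)>x$, and return $\bot$ if there is none. If $\min(v_i)>x$, return $\min(v_i)$. Otherwise, return the minimum of the child with digit $C(v_i).\textsc{succ}(x_{i+1})$. For $\textsc{pred}(x)$, find the deepest $v_i$ with $\min(v_i)<x$, and again return $\bot$ if there is none. Return the maximum of the child with digit $C(v_i).\textsc{pred}(x_{i+1})$. If that query yields $\bot$, take the leftmost non-empty child instead, which can be read off $\min(v_i)$.

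To insert a new key $x$ or delete a present one, first compute its predecessor and successor. From these, each $\min(v_i)$ and $\max(v_i)$ is updated with constant work. Now let $v_i$ be the deepest prefix of $x$ that is a prefix of another key. If there is none, we are done. Above $v_i$, the sets of non-empty children do not change. The prefixes of $x$ below $v_i$ have at most one non-empty child before and after the change, so their structures stay empty. Only $C(v_i)$ changes. An insertion adds to it the larger of $x_{i+1}$ and the old leftmost digit. A deletion removes the larger of $x_{i+1}$ and the new leftmost digit.

So an operation takes work $O(B)$ and makes $O(1)$ calls at the next lower rank. As $h$ is constant, the total time is $O(1)$ and the total work is $O(B)$.
\end{proof}

\section{Regular Languages}\label{sec:regular}

We first give the general upper bound, then the matching lower bound, and finally the programs for the languages to which the lower bound does not apply.

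\subsection{DynFO-programs with subpolynomial work}\label{sec:upper}

\begin{theorem}\label{thm:upper}
Let $L$ be regular, $d\ge1$ and $\epsilon>0$. Then $\RangeMember(L)$ has a $\Sigma_d$-program with work $O\big(2^{\epsilon(\log n)^{1/d}}\big)$.
\end{theorem}

We use the hierarchy of special intervals from~\cite[Proposition 5.2]{SSTVZ21}, but let its height grow with $n$. It can then no longer be updated level by level. Instead we compute every new value directly from old values, by guessing and verifying in the manner of Nepomnja\v{s}\v{c}i\u{\i}~\cite{Nep70}.

\begin{lemma}\label{lem:product}
Fix a finite monoid $M$ and integers $d,K\ge1$. Let $s=s(n)$ be first-order definable with $|M|^{s+1}\le n$. Suppose that a quantifier-free term, possibly with parameters, gives the $i$-th of $Ks^{d-1}$ elements of $M$. Then, with suitable static functions, ``their product is $m$'' is expressed by a $\Sigma_d$-formula and by a $\Pi_d$-formula with free variable $m$, both of work $(s|M|^s)^{d-1}$.
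\end{lemma}
\begin{proof}
Encode tuples $y\in M^s$ by numbers. Static functions give the multiplication of $M$, the components $y_i$, and their product $\mathrm{prod}(y)$. The last function is first-order definable, since the sequence of all prefix products is encoded by one number below $n$.

For $d=1$ no quantifier is needed. For $d>1$, cut the sequence into $s$ blocks of length $Ks^{d-2}$. By induction, a $\Pi_{d-1}$-formula $\varphi(i,m')$ says that block $i$ has product $m'$. Take the prenex forms of
\[
\exists y\in M^s\ \forall i<s\ \big(\mathrm{prod}(y)=m\wedge\varphi(i,y_i)\big)
\quad\text{and}\quad
\forall y\in M^s\ \exists i<s\ \big(\mathrm{prod}(y)=m\vee\neg\varphi(i,y_i)\big).
\]
In both, the quantifier for $i$ merges with the block that follows it.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $M=M(L)$. We read a letter $\sigma$ as $\eta(\sigma)$ and an empty position as the identity. Assume $\epsilon<1$, let $\gamma=3+d\log|M|$, and fix an integer $D\ge\gamma/\epsilon$. Let $s$ be the least integer with $(Ds)^d\ge\log n$. Then $|M|^{s+1}\le n$ for large $n$. Put $B=2^s$ and $h=D^ds^{d-1}$, so that $n\le B^h\le n^{O(1)}$. We pad the input to length $B^h$.

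An interval $[i,j)$ is \emph{special} of level $e\in[h]$ if $i$ and $j$ are multiples of $B^e$ and $aB^{e+1}\le i\le j\le(a+1)B^{e+1}$ for some integer $a$. The program stores the input and, for each $m\in M$, the relation of all special intervals with product $m$.

Consider any interval $[\ell,r)$. Let $\ell_e$ be $\ell$ rounded up and $r_e$ be $r$ rounded down to a multiple of $B^e$. If $e<h$ is maximal with $\ell_e\le r_e$, then $[\ell,r)$ is the concatenation of the at most $2h-1$ special intervals
\[[\ell_0,\ell_1),\dots,[\ell_{e-1},\ell_e),\ [\ell_e,r_e),\ [r_e,r_{e-1}),\dots,[r_1,r_0).\]
Static functions provide their endpoints. So Lemma~\ref{lem:product} with $K=4D^d$ gives the query formula, after padding the sequence with identities to length $4h$.

After a change at position $p$, the update rule enumerates, for each level $e$, the at most $(B+1)^2$ special intervals in the block of length $B^{e+1}$ that contains $p$. An interval that does not contain $p$ keeps its value. The new value of $[i,j)\ni p$ is the old product of $[i,p)$, times the new element at $p$, times the old product of $[p+1,j)$. This is a product of fewer than $4h$ elements, so the lemma applies again. The work is at most
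\[h(B+1)^2(s|M|^s)^{d-1}=O(2^{\gamma s})=O\big(2^{\epsilon(\log n)^{1/d}}\big).\qedhere\]
\end{proof}

\subsection{An unconditional lower bound}\label{sec:lower}

\begin{theorem}\label{thm:lower}
Let $L$ be regular. There is a constant $C$, depending only on $L$ and $c$, such that the following holds for every randomised probe algorithm for length $n\ge4$, where $s=\log(wbt\log n)$.
\begin{itemize}
\item[(a)] If $L=\Odd$ and the algorithm maintains $\RangeMember(L)$, then $\log n\le(Cs)^{t_q}$.
\item[(b)] If $L$ is not star-free and the algorithm maintains $\RangeMember(L)$, then $\log n\le(Cs)^{Ct}$.
\item[(c)] If $M(L)\notin\SG$ and the algorithm maintains $\Member(L)$, then $\log n\le(Cs)^{Ct}$.
\end{itemize}
\end{theorem}

For constant $t$ and $b=O(\log n)$ we have $s=\log w+O(\log\log n)$. Together with Lemma~\ref{lem:sim}, this shows that Theorem~\ref{thm:upper} is optimal for every $d$.

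\begin{corollary}\label{cor:tight}
Every $\Sigma_d$-program for $\RangeMember(\Odd)$ has work $2^{\Omega((\log n)^{1/d})}$. Every \DynFO-program for a problem in (b) or (c) has work at least $2^{(\log n)^\delta}$ for some $\delta>0$.
\end{corollary}

Counting probes cannot prove this, since $O(\log n)$ probes per operation suffice. We start from the chronogram method of Fredman and Saks~\cite{FS89} (see~\cite{HR03} for refinements), in which changes arrive in $k$ phases of geometrically decreasing length. The new step is to choose two alternatives for each phase such that, over all $2^k$ combinations, \emph{each memory cell depends on the choice in at most one phase}. The memory then contains no joint information about the $k$ choices in any single cell, and a query has to combine them by itself. This is a static problem, to which the switching lemma applies.

We make the first step precise. Let $W,b\ge1$ be integers, $\beta=64Wb$ and $n_i=\beta^i$. A \emph{probe} reads a $b$-bit cell and may overwrite it. For every $1\le i\le k$ and $u\in\{0,1\}^{n_i}$, let $U_i(u)$ be a deterministic sequential procedure that makes at most $Wn_i$ probes. We write $U_i(u)\mu$ for the result of running it on a memory $\mu$.

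A \emph{$k$-cube} is a sequence $Q=(u_i^0,u_i^1)_{1\le i\le k}$ with $u_i^0,u_i^1\in\{0,1\}^{n_i}$. For $x\in\{0,1\}^k$ let
\[Q(x)=(u_1^{x_1},\dots,u_k^{x_k})\qquad\text{and}\qquad\mu^x=U_1(u_1^{x_1})\cdots U_k(u_k^{x_k})\,\mu .\]
So $U_k$ runs first and $U_1$ last. The induction in the next proof is a probabilistic relative of the pigeonhole argument in Shelah's proof of the Hales--Jewett theorem~\cite{She88}.

\begin{lemma}\label{lem:cube}
For every memory $\mu$ there is a probability distribution on $k$-cubes $Q$ such that
\begin{itemize}
\item[(1)] for every $Q$ in its support, each cell of $\mu^x$ depends on at most one bit of $x$;
\item[(2)] for every fixed $x$, the tuple $Q(x)$ is uniformly distributed;
\item[(3)] for every $i$, the expected Hamming distance of $u_i^0$ and $u_i^1$ is at least $n_i/5$.
\end{itemize}
\end{lemma}
\begin{proof}
For a cube $Q$, let $\mu_k=\mu$ and $\mu_{i-1}=U_i(u_i^0)\mu_i$. The \emph{runs of level $i$} are the runs of $U_i(u_i^0)$ and of $U_i(u_i^1)$ on $\mu_i$. Let $S_i$ be the set of cells probed by at least one of them. Let $\Delta_i\subseteq S_i$ be the set of cells in which their results differ. Call $Q$ \emph{independent on $\mu$} if $\Delta_i\cap S_j=\emptyset$ for all $j<i$.

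\emph{Independence implies (1).} The sets $\Delta_i$ are then pairwise disjoint. We claim that, in the computation of $\mu^x$, the memory before phase $j$ equals $\mu_j$, except that for each $i>j$ with $x_i=1$ the cells in $\Delta_i$ have their content from $U_i(u_i^1)\mu_i$. This is clear for $j=k$. If it holds for $j$, then the exceptional cells lie outside $S_j$. So phase $j$ runs exactly as on $\mu_j$ and does not touch them, and the claim follows for $j-1$. For $j=0$ it says that the cells of $\mu^x$ in $\Delta_i$ depend only on $x_i$, and that all other cells are constant.

\emph{Traces.} The \emph{trace} of $Q$ on $\mu$ consists of $Q$ and the lists of values read in its $2k$ runs. Suppose that $Q$ has the same trace on $\mu$ and on $\mu'$. Since the procedures are deterministic, the sets $S_i$ are the same for both memories. Moreover,
\begin{equation}\label{eq:agree}
\mu\text{ and }\mu'\text{ agree on }S_1\cup\dots\cup S_k.
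\end{equation}
Indeed, take a cell in this union and the largest $i$ such that $S_i$ contains it. The cell has the same content in $\mu_i$ as in $\mu$, and a run of level $i$ reads this content when it first probes the cell. So the content is determined by the trace.

The trace of a $(k-1)$-cube is described by at most
\[\sum_{j<k}(2+2Wb)n_j\le 8Wb\,\beta^{k-1}=n_k/8\]
bits. Hence there are at most $2^{n_k/8}$ such traces.

\emph{Construction.} By induction on $k$, we construct for every $\mu$ a distribution on cubes that are independent on $\mu$, such that (2) and (3) hold. The case $k=0$ is trivial. For $k\ge1$, proceed as follows.
\begin{itemize}
\item Choose $u\in\{0,1\}^{n_k}$ uniformly.
\item Choose a $(k-1)$-cube $Q'$ from the distribution for the memory $U_k(u)\mu$. Let $\tau$ be its trace on this memory.
\item Choose $u'$ from the conditional distribution of $u$ given $\tau$, conditionally independently of $u$.
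\end{itemize}
Let $Q$ be $Q'$ extended by $(u_k^0,u_k^1)=(u,u')$.

The pairs $(u,\tau)$ and $(u',\tau)$ have the same distribution, and $\tau$ determines $Q'$. So (2) follows from the induction hypothesis, for both values of $x_k$. It also follows that $Q'$ has trace $\tau$ on $U_k(u')\mu$. By \eqref{eq:agree}, the memories $U_k(u)\mu$ and $U_k(u')\mu$ agree on $S_1\cup\dots\cup S_{k-1}$, so $\Delta_k$ avoids this set. As $Q'$ is independent on $U_k(u)\mu$, the cube $Q$ is independent on $\mu$.

For $i<k$, property (3) is inherited. For $i=k$, call two strings \emph{close} if their distance is at most $n_k/4$. By Hoeffding's inequality, at most a fraction $e^{-n_k/8}$ of all strings is close to a given one. Since $u'$ is uniform,
\[
\Pr[u,u'\text{ close}]
=\sum_{\tau_0}\sum_{v}\Pr[u=v\mid\tau=\tau_0]\,\Pr[u'\text{ close to }v,\ \tau=\tau_0]
\le 2^{n_k/8}e^{-n_k/8}.
\]
This is less than $1/5$ because $n_k\ge64$. The expected distance is thus at least $\frac45\cdot\frac{n_k}4=\frac{n_k}{5}$.
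\end{proof}

The second step adapts the argument of Beame and H\aa stad~\cite{BH89} for PRAMs. As in Boppana's bound for circuits~\cite{Bop97}, we state it in terms of average sensitivity. We give the proof because we need the exact exponent.

\begin{lemma}\label{lem:sens}
Let $(\mu^x)_{x\in\{0,1\}^k}$ be memories in which each cell depends on at most one bit of $x$. Let $h(x)$ be the answer of a fixed deterministic computation with $w$ processors and $T$ rounds on $\mu^x$. Then $\as(h)\le C_1^T\sigma^{T-1}$, where $\sigma=c+\lceil\log(4wTk)\rceil$ and $C_1$ depends only on $c$.
\end{lemma}
\begin{proof}
The \emph{$r$-view} of a processor is the list of values it reads in rounds $1,\dots,r$. It determines the writes of the processor in these rounds. Call a restriction \emph{$(r,a)$-good} if, under this restriction, every condition ``processor $P$ has $r$-view $V$'' has a DNF of width at most $a$. The empty restriction is $(1,c)$-good.

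Under an $(r,a)$-good restriction, each possible $r$-view has probability at least $2^{-a}$, so a processor has at most $2^a$ of them. Every property of the $r$-view of one processor has a DNF of width at most $a$. So does its negation, and hence the property also has a CNF of width at most $a$.

Let $C_0=5\cdot2^{2c+3}$. We claim that for $1\le a\le\sigma$ and $r<T$, extending an $(r,a)$-good restriction by a $1/(C_0a)$-random restriction gives an $(r+1,\sigma)$-good one with probability at least $1-2^{-\sigma}$.

Define the \emph{source} of a read in round $r+1$ as follows. If the cell has been written to, the source consists of the last round in which this happened, the winning processor, and the $r$-view of that processor. Otherwise, it is the value of the variable on which the cell depends, or~0 if there is none. A \emph{scenario} consists of a processor, its $r$-view, and the sources of its $c$ reads in round $r+1$. It determines the addresses and results of these reads one after the other, and thus the $(r+1)$-view. The number of scenarios is at most
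\[w\,2^\sigma\,(Tw\,2^\sigma+2)^c\le2^{(2c+2)\sigma}.\]

A given scenario occurs if and only if a conjunction of conditions of three kinds holds: a certain processor has a certain $r$-view; a certain processor does not write to a certain cell in a certain round up to $r$; a certain variable has a certain value. So its occurrence has a CNF of width at most $a$. By Lemma~\ref{lem:switch}, after the random restriction it has a decision tree of depth less than $\sigma$, except with probability $2^{-(2c+3)\sigma}$. If this holds for all scenarios, then each $(r+1)$-view is described by a disjunction of such trees, which is a DNF of width at most $\sigma$. The union bound proves the claim.

For $T=1$ the function $h$ has a DNF of width $c$, and $\as(h)\le2c$ by (S4). For $T\ge2$, apply the claim once with $a=c$ and $T-2$ times with $a=\sigma$. The composed restriction $\rho$ is $\pi$-random with $1/\pi=C_0c\,(C_0\sigma)^{T-2}$. It is $(T,\sigma)$-good except with probability $T2^{-\sigma}\le1/k$. If it is good, then $h|_\rho$ has a DNF of width at most $\sigma$, since $h$ says that some processor has an accepting view. In any case $\as(h|_\rho)\le k$. By (S3) and (S4), $\pi\as(h)\le2\sigma+1$. So $C_1=3cC_0$ suffices.
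\end{proof}

It remains to encode the phases by changes of a string. We count marked ancestors in a tree, as in~\cite{AHR98}. The algebraic idea in case (c) is from~\cite{FMS97}.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
\emph{Words.} The string will consist of a word $v_0$, then $N$ copies of a word $y$, and then a word $v_1$. A \emph{test} writes a word $z$ into a gap that has $j$ copies of $y$ to its left. It then asks for the range from position~0 to the end of this gap in cases (a) and (b), and for membership in case (c). We choose the words such that the correct answer is $F(j)$, where $F\colon\mathbb Z\to\{0,1\}$ has some period $p$ and $F(0)\neq F(1)$.
\begin{itemize}
\item[(a)] Let $y=a$ and let the other words be empty. Then $F(j)=j\bmod2$.
\item[(b)] Choose $x$ such that $g=x^{\omega+1}$ differs from $e=x^\omega$, and let $\alpha,\alpha'$ separate $g$ and $e$. Choose words with $\eta(v_0)=\alpha e$, $\eta(y)=g$ and $\eta(z)=\alpha'$, and let $v_1$ be empty. Then $F(j)$ says whether $\alpha g^j\alpha'\in\eta(L)$. Here powers of $g$ are taken in the cyclic group with identity $e$.
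\item[(c)] Choose $x,x'$ with $x^{\omega+1}x'x^\omega\ne x^\omega x'x^{\omega+1}$. Let $g=x^{\omega+1}$ and $m=x^\omega x'x^\omega$. Then $gm\ne mg$, so $gmg^{-1}\ne m$. Let $\alpha,\alpha'$ separate these two elements. Choose words with $\eta(v_0)=\alpha$, $\eta(y)=g$, $\eta(z)=m$ and $\eta(v_1)=g^{-N}\alpha'$. Then $F(j)$ says whether $\alpha g^jmg^{-j}\alpha'\in\eta(L)$.
\end{itemize}
All words can be chosen of length at most a constant $\kappa$. A test is a computation with $w$ processors and $T$ rounds, where $T=t_q$ in case (a) and $T=(\kappa+1)t$ otherwise.

\emph{Parameters.} Let $\delta=2^{-p}/20$. Run $R$ independent copies of the algorithm on disjoint parts of the memory, where the constant $R$ is so large that their majority answer is wrong with probability at most $\delta$. Let $W=R\kappa(c+1)tw$ and $\beta=64Wb$, so that $\log\beta=O(s)$. If $n<7\kappa\beta$, then $\log n=O(s)$ and we are done. Otherwise, let $k\ge1$ be maximal with $7\kappa\beta^k\le n$. Then
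\begin{equation}\label{eq:k}
\log n=O(ks).
\end{equation}

\emph{Phases.} Take the complete $\beta$-ary tree of height $k$. It has $n_i=\beta^i$ nodes on level $i$, and $N=n_1+\dots+n_k\le2\beta^k$ nodes besides the root. A \emph{slot} is a block of $\kappa$ positions. We lay out slots in the order of a depth-first traversal. Each non-root node gets an \emph{opening slot} when it is entered and a \emph{closing slot} when it is left. Each leaf also gets a \emph{test slot} between these two. Two more slots, at the beginning and at the end, hold $v_0$ and $v_1$. These are at most $7\beta^k$ slots, so they fit into the string.

First $v_0$ and $v_1$ are written. Then come the phases $i=k,\dots,1$. Phase $i$ with input $u_i\in\{0,1\}^{n_i}$ goes through the nodes of level $i$. It writes $y$ into the opening slot of a node if the bit of this node in $u_i$ is~1, and into its closing slot otherwise. Finally, a test is made in the test slot of a leaf $q$. Let $q_i$ be the node of level $i$ on the path to $q$. The correct answer is
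\begin{equation}\label{eq:answer}
F\Big(j_q+\sum_{i=1}^ku_i(q_i)\Big),
\end{equation}
where $j_q$ is the number of nodes that the traversal leaves before it enters $q$.

By averaging, we can fix the randomness of the $R$ copies such that the majority answer is wrong with probability at most $\delta$ for uniform $u_1,\dots,u_k$ and $q$. Phase $i$, simulated sequentially for all copies, is now a deterministic procedure $U_i(u_i)$ with at most $Wn_i$ probes. Let $\mu$ be the memory before phase $k$. Draw a cube $Q$ as in Lemma~\ref{lem:cube} and, independently, a uniform leaf $q$. Let $f(x)$ be the correct answer and $h(x)$ the majority answer to the test at $q$ after the phases with inputs $Q(x)$.

\emph{The correct answer is sensitive.} Call level $i$ \emph{relevant} if $u_i^0(q_i)\ne u_i^1(q_i)$, and let $r$ be the number of relevant levels. Since $q_i$ is uniform on its level, property (3) gives $\E[r]\ge k/5$. As a function of $x$, the argument of $F$ in \eqref{eq:answer} is a constant plus one literal, $x_i$ or $1-x_i$, for each relevant level $i$.

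Suppose that $r\ge p$. Fix a relevant level $i$ and $p-1$ further relevant levels. Whatever the remaining bits are, some setting of these $p-1$ bits makes the argument, without its $i$-th summand, divisible by $p$. Flipping $x_i$ then changes $f$, because $F(0)\ne F(1)$. So each relevant level contributes at least $2^{-p}$ to $\as(f)$. Hence $\as(f)\ge2^{-p}(r-p)$ for every value of $r$, and
\[\E[\as(f)]\ge2^{-p}(k/5-p).\]

\emph{The computed answer is not.} By property (2), $\E[\Pr_x[f(x)\ne h(x)]]\le\delta$. So (S1) gives
\[\E[\as(h)]\ge2^{-p}(k/5-p)-2k\delta=2^{-p}(k/10-p).\]
On the other hand, by property (1), Lemma~\ref{lem:sens} applies to the test in each of the $R$ copies. With (S2) we get $\as(h)\le RC_1^T\sigma^{T-1}$ for all $Q$ in the support and all $q$. Here $\sigma=O(s)$, because $k\le\log n$ and $T=O(t)$. Therefore $k\le C_2^Ts^{T-1}$ for a constant $C_2$. With \eqref{eq:k} we obtain $\log n\le(Cs)^T$ for a suitable constant $C\geq\kappa+1$.
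\end{proof}

Theorem~\ref{thm:lower} is also tight when the time is not constant.

\begin{theorem}\label{thm:tradeoff}
Consider a problem as in Theorem~\ref{thm:lower}(b) or (c), and let $\log n\le w\le n$. The optimal time per operation on a CRCW PRAM with $w$ processors and cells of $\Theta(\log n)$ bits is $\Theta(\log\log n/\log\log w)$.
\end{theorem}

The proof is in the appendix. In particular, with polylogarithmically many processors, and at least $\log n$ of them, the optimal time is $\Theta(\log\log n/\log\log\log n)$.

\subsection{DynFO-programs with sublogarithmic work}\label{sec:small}

All remaining regular languages need far less work.

\begin{theorem}\label{thm:small}
Let $L$ be regular and $\epsilon>0$. If $M(L)\in\SG$, then $\Member(L)$ can be maintained in \DynFO{} with work $O((\log n)^\epsilon)$. If $L$ is star-free, the same holds for $\RangeMember(L)$.
\end{theorem}

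By Lemma~\ref{lem:next}, it suffices to handle each operation with $O(1)$ operations on instances of \NextInK{} and $O(1)$ further steps. Reductions of this kind underlie the sequential algorithms of~\cite{FMS97} for star-free languages and of~\cite{AJP21} for $\SG$. For completeness we give one, following the induction over $\mathcal J$-classes of~\cite{AJP21}.

\begin{proof}
Let $M=M(L)\in\SG$. A \emph{sparse word} over $I\subseteq M$ is a partial map from $[n]$ to $I$. Its \emph{product} is the product of its entries from left to right. We always keep its domain in an instance of \NextInK{}, so that neighbouring entries can be found. We show by induction on $|I|$ that, for every ideal $I$, the product of a sparse word $v$ over $I$ can be maintained in the required way under insertions and deletions of entries. The case $I=\emptyset$ is trivial, and $I=M$ gives the first claim.

Let $J$ be a maximal $\mathcal J$-class in $I$. Then $I'=I\setminus J$ is an ideal. We pass from $v$ to a sparse word over $I'$ in two steps.

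\emph{Step 1.} We maintain a sparse word $v'$ over $I$ that has the same product as $v$, and in which the product of any two adjacent entries lies in $I'$. If $J$ contains no idempotent, we can take $v'=v$. Otherwise, fix an idempotent $e\in J$ and let $H$ be the group $eMe\cap J$. The equation of $\SG$ gives $gme=emg$ for all $g\in H$ and $m\in M$. Thus $H$ is abelian, and
\begin{equation}\label{eq:swap}
g\,m\,g'=gg'\,m\,e\qquad\text{for all }g,g'\in H\text{ and }m\in M.
\end{equation}
Each $m\in J$ lies in $MeM$, so we can fix a factorisation $m=\lambda(m)\rho(m)$ with $\lambda(m)\in Me$ and $\rho(m)\in eM$. Adjacent entries $m,m'\in J$ are \emph{linked} if $\rho(m)\lambda(m')\in J$. This element then lies in $H$ and is the \emph{weight} of the link. A \emph{chain} is a maximal sequence $m_1,\dots,m_r$ of consecutive entries from $J$ in which all neighbours are linked. Its product is $\lambda(m_1)\,g\,\rho(m_r)$, where $g\in H$ is the product of its weights, and $g=e$ if $r=1$.

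Let $\gamma\in H$ be the product of all weights in $v$. To obtain $v'$, keep the entries from $I'$ and replace each chain by a single entry at its first position. This entry is $\lambda(m_1)\gamma\rho(m_r)$ for the leftmost chain, and $\lambda(m_1)\rho(m_r)$ for all others. By \eqref{eq:swap}, $v'$ has the same product as $v$. The product of two adjacent entries of $v'$ has a factor in $I'$, namely one of the entries, or $\rho(m)\lambda(m')$ for a pair that is not linked. So it lies in $I'$.

We keep the first and the last positions of all chains in two instances of \NextInK. A change of $v$ creates or removes $O(1)$ links. As $H$ is an abelian group, $\gamma$ is updated in $O(1)$ steps. Only $O(1)$ chains are affected, including the old and the new leftmost one, and their ends are found by $O(1)$ searches. So $v'$ changes in $O(1)$ positions.

\emph{Step 2.} If $v'$ has at most one entry, its product is read off directly, and we let $v''$ be empty. Otherwise we keep the entries of $v'$ partitioned into blocks of two or three consecutive entries. A new entry joins an adjacent block. A block that shrinks to one entry is merged with a neighbour, and a block of four entries is split. Let $v''$ hold the product of each block at its first position. This is a sparse word over $I'$ with the same product as $v'$. Once all changes of $v'$ that result from one change of $v$ have been made, $v''$ differs from its old version in $O(1)$ positions. We pass these differences to the program for $I'$. This completes the induction.

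If $L$ is star-free, the same induction supports products of ranges. Now $H=\{e\}$, so every contiguous part $m_i,\dots,m_j$ of a chain has product $\lambda(m_i)\rho(m_j)$. A range of $v$ therefore reduces to at most two parts of chains and a range of $v'$. A range of $v'$ reduces to $O(1)$ single entries and a range of $v''$.
\end{proof}

Corollary~\ref{cor:tight} and Theorem~\ref{thm:small} together give the classification.

\begin{corollary}
Let $L$ be regular. Then $\RangeMember(L)$ can be maintained in \DynFO{} with polylogarithmic work if and only if $L$ is star-free. The same holds for $\Member(L)$ if and only if $M(L)\in\SG$.
\end{corollary}

For range queries, the exponent $\epsilon$ in Theorem~\ref{thm:small} cannot be replaced by $o(1)$. This follows by known methods for predecessor search~\cite{Mil94,SV08}, as we show in the appendix.

\begin{proposition}\label{prop:pred}
Let $L$ be the star-free language $\{0,1\}^*1$. Every \DynFO-program for $\RangeMember(L)$ has work at least $(\log n)^\delta$ for some $\delta>0$.
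\end{proposition}

\section{Dyck Languages}\label{sec:dyck}

Let $D_1$ and $D_2$ be the Dyck languages with one and two types of brackets. The problem $\Member(D_1)$ can be maintained with work $O((\log n)^3)$~\cite{SSTVZ21}. For $\RangeMember(D_1)$ and $\Member(D_2)$ the known bound is $O(n^\epsilon)$~\cite{SSTVZ21,Alb26}. We show that polylogarithmic work is impossible for these two problems. As in the sequential lower bounds of~\cite{HRS96}, we use brackets to compare counts.

\begin{theorem}
Every \DynFO-program for $\RangeMember(D_1)$ or for $\Member(D_2)$ has work at least $2^{(\log n)^\delta}$ for some $\delta>0$.
\end{theorem}
\begin{proof}
We modify the proof of Theorem~\ref{thm:lower}. The program is deterministic, so we take $R=1$. Let $y$ be the bracket $\langle$, let $v_0$ be empty, and let $v_1$ consist of $N$ brackets $\rangle$, each followed by an empty position. The string still has length $O(\beta^k)$, so \eqref{eq:k} holds for the largest $k$ that fits. As before, we may assume $k\ge1$.

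For $1\le j\le N$ we can test in $T\le3t$ rounds whether exactly $j$ copies of $y$ lie to the right of the test slot of $q$. For $D_1$, ask for the range from this slot to the $j$-th closing bracket. For $D_2$, write an opening bracket of the second type into the slot and a closing one behind the $j$-th bracket $\rangle$, and ask for membership.

By Lemma~\ref{lem:cube}, there are a cube with property (1) and a leaf $q$ with $r\ge k/5$ relevant levels. The number of copies of $y$ to the right of the test slot of $q$ is a constant plus a sum of $r$ literals. Choose $j$ such that the test is positive if and only if exactly $\lceil r/2\rceil$ of these literals are true. The answer then has average sensitivity at least $r\binom{r}{\lceil r/2\rceil}2^{-r}=\Omega(\sqrt k)$. As $T$ is constant, Lemma~\ref{lem:sens} gives $k=O(s^{2T-2})$. By \eqref{eq:k}, $\log n=O(s^{2T-1})$, where $s=\log w+O(\log\log n)$.
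\end{proof}

\section{Conclusion}

With $d$ quantifier blocks, work $O(2^{\epsilon(\log n)^{1/d}})$ suffices for all regular languages, and work $2^{o((\log n)^{1/d})}$ does not. For each regular language, and for either type of query, work $O((\log n)^\epsilon)$ suffices for every $\epsilon>0$, or else every program needs work $2^{(\log n)^{\Omega(1)}}$.

Some questions remain open. The exact exponent $1/d$ is proved for parity; for the other hard languages, our bounds determine the time only up to a constant factor. We also do not determine which of the easy languages need only constant work. For membership queries this is related to a conjecture of~\cite{AJP21}. For $\RangeMember(D_1)$ and $\Member(D_2)$, a gap remains between our lower bound and $O(n^\epsilon)$. Finally, Lemma~\ref{lem:cube} does not mention strings, and it may also give lower bounds on the work for dynamic graph problems.

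\begin{thebibliography}{99}\small
\bibitem{Alb26} D.~A. Albert. Longest common extension of a dynamic string in parallel constant time. CPM 2026. arXiv:2604.12696.
\bibitem{AHR98} S. Alstrup, T. Husfeldt, T. Rauhe. Marked ancestor problems. FOCS 1998.
\bibitem{AJP21} A. Amarilli, L. Jachiet, C. Paperman. Dynamic membership for regular languages. ICALP 2021. arXiv:2102.07728.
\bibitem{BTVZ26} C. Barloy, F. Tschirbs, N. Vortmeier, T. Zeume. Algebraic characterizations of classes of regular languages in DynFO. STACS 2026. arXiv:2601.18429.
\bibitem{BH89} P. Beame, J. H\aa stad. Optimal bounds for decision problems on the CRCW PRAM. J. ACM 36(3), 1989.
\bibitem{Bop97} R.~B. Boppana. The average sensitivity of bounded-depth circuits. Inf. Process. Lett. 63(5), 1997.
\bibitem{vEB77} P. van Emde Boas, R. Kaas, E. Zijlstra. Design and implementation of an efficient priority queue. Math. Systems Theory 10, 1977.
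\bibitem{FMS97} G.~S. Frandsen, P.~B. Miltersen, S. Skyum. Dynamic word problems. J. ACM 44(2), 1997.
\bibitem{FS89} M.~L. Fredman, M.~E. Saks. The cell probe complexity of dynamic data structures. STOC 1989.
\bibitem{Has86} J. H\aa stad. Almost optimal lower bounds for small depth circuits. STOC 1986.
\bibitem{HR03} T. Husfeldt, T. Rauhe. New lower bound techniques for dynamic partial sums and related problems. SIAM J. Comput. 32(3), 2003.
\bibitem{HRS96} T. Husfeldt, T. Rauhe, S. Skyum. Lower bounds for dynamic transitive closure, planar point location, and parentheses matching. SWAT 1996.
\bibitem{Imm99} N. Immerman. \emph{Descriptive Complexity}. Springer, 1999.
\bibitem{Mil94} P.~B. Miltersen. Lower bounds for union-split-find related problems on random access machines. STOC 1994.
\bibitem{MPP05} C.~W. Mortensen, R. Pagh, M. P\u{a}tra\c{s}cu. On dynamic range reporting in one dimension. STOC 2005.
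\bibitem{Nep70} V.~A. Nepomnja\v{s}\v{c}i\u{\i}. Rudimentary predicates and Turing calculations. Soviet Math. Dokl. 11, 1970.
\bibitem{OD14} R. O'Donnell. \emph{Analysis of Boolean Functions}. Cambridge University Press, 2014.
\bibitem{PI97} S. Patnaik, N. Immerman. Dyn-FO: a parallel, dynamic complexity class. J. Comput. Syst. Sci. 55(2), 1997.
\bibitem{Pin86} J.-\'E. Pin. \emph{Varieties of Formal Languages}. Plenum, 1986.
\bibitem{SSTVZ21} J. Schmidt, T. Schwentick, T. Tantau, N. Vortmeier, T. Zeume. Work-sensitive dynamic complexity of formal languages. FoSSaCS 2021. arXiv:2101.08735.
\bibitem{SST23} J. Schmidt, T. Schwentick, J. Todtenhoefer. On the work of dynamic constant-time parallel algorithms for regular tree languages and context-free languages. MFCS 2023. arXiv:2307.10131.
\bibitem{SV08} P. Sen, S. Venkatesh. Lower bounds for predecessor searching in the cell probe model. J. Comput. Syst. Sci. 74(3), 2008. arXiv:cs/0309033.
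\bibitem{She88} S. Shelah. Primitive recursive bounds for van der Waerden numbers. J. Amer. Math. Soc. 1(3), 1988.
\bibitem{TVZ23} F. Tschirbs, N. Vortmeier, T. Zeume. Dynamic complexity of regular languages: big changes, small work. CSL 2023.
\end{thebibliography}

\appendix
\section{Appendix for Section~\ref{sec:regular}}

\begin{proof}[Proof of Theorem~\ref{thm:tradeoff}]
For the lower bound we may assume $t\le\log\log n$. Then $s=O(\log w)$, and Theorem~\ref{thm:lower} gives $\log\log n=O(t\log\log w)$.

For the upper bound, let $M=M(L)$ and $\theta=\lceil\log\log n/\log\log w\rceil$. Store the product of each node of a balanced binary tree over the positions. A query multiplies $O(\log n)$ stored values. If a leaf changes to $m$, the new value of its $i$-th ancestor is $l_i\cdots l_1\,m\,r_1\cdots r_i$, where each $l_j$ and $r_j$ is the value of a sibling of the path or the identity. By symmetry, it thus suffices to compute all prefix products of $K=O(\log n)$ elements in time $O(\theta)$ with $O(w)$ processors.

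One level of the computation cuts a sequence of length $K'$ into blocks of length $a$ and compares each block with all tuples in $M^a$. The matching tuple gives the prefix products within the block, by a precomputed table. The prefix products of the block totals are computed recursively and then multiplied in. Apart from the recursion, this takes constant time with $K'a|M|^a$ processors.

Use $a=2$ on the first $\theta$ levels. This needs $O(\log n)$ processors and leaves $O(2^{-\theta}\log n)$ elements. From then on, use the largest $a$ with $a|M|^a\le2|M|^2\cdot2^\theta w/\log n$, which needs $O(w)$ processors. If $w\ge(\log n)^2$, then $a=\Omega(\log w)$. Otherwise $a=\Omega(\theta)=\Omega(\log w/\log\log w)$. In both cases $\log a=\Omega(\log\log w)$, so $O(\theta)$ further levels suffice.
\end{proof}

For Proposition~\ref{prop:pred} we need round elimination. For a communication game $f$, let $f^{(m)}$ be the game in which Alice holds $x_1,\dots,x_m$, Bob holds $y$, an index $i$ and $x_1,\dots,x_{i-1}$, and they compute $f(x_i,y)$.

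\begin{lemma}[Sen and Venkatesh \cite{SV08}]\label{lem:round}
Suppose that $f^{(m)}$ has a public-coin protocol with error less than $\delta$ that starts with an $a$-bit message from Alice. Then $f$ has a public-coin protocol without this message, with the same lengths of all other messages, and with error less than $\delta+\frac12\sqrt{2a\ln2/m}$. The same holds with the players exchanged.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:pred}]
View the program as a probe algorithm with constant $t$, let $T=ct$, and assume $w\le\log n$. In the game $G(\ell,N)$, Alice holds an $\ell$-bit number $x$. Bob holds a set $Y\ni0$ of at most $N$ such numbers, each coloured 0 or~1. They must find the colour of the largest $y\in Y$ with $y\le x$.

Let $2^\ell\le n$ and $N\le(\log n)^{O(1)}$. Then $G(\ell,N)$ has the following protocol. Bob writes his colours to the positions in $Y$, which modifies $O(Nw)$ cells. Alice simulates the query $\textsc{range}(0,x)$ and keeps track of its writes herself. For each of the $T$ parallel reads, she sends the values of a public random hash function on the $w$ addresses. For each value, Bob returns the content of a modified cell with this hash value. If there is none, he says so, and Alice uses the initial content. With a suitable hash range of size $O(Nw^2)$, the error is less than $1/10$. Alice's messages have $a=O(w\log\log n)$ bits, and Bob's have $a'=O(w\log n)$ bits.

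We use two standard reductions. First, $G(\ell,N)^{(m)}$ reduces to $G(m\ell,N+1)$. Alice concatenates $x_1,\dots,x_m$. Bob replaces each $y\in Y$ by $x_1\cdots x_{i-1}y\,0\cdots0$ and adds~0 if it is missing. Second, the version in which Bob holds $Y_0,\dots,Y_{m'-1}$ and Alice holds $x$ and an index $i$ reduces to $G(\ell+\lceil\log m'\rceil,m'N)$. Alice prefixes $x$ by $i$, and Bob prefixes the elements of each $Y_j$ by $j$.

Let $m=100T^2a$ and $m'=100T^2a'$. Define $(\ell_0,N_0)=(1,2)$ and
\[\ell_{j+1}=m(\ell_j+\lceil\log m'\rceil),\qquad N_{j+1}=m'N_j+1.\]
Note that $N_T\le(\log n)^{O(1)}$, and that $N_T$ does not depend on $m$. Suppose that $\ell_T\le\log n$. Start from the protocol for $G(\ell_T,N_T)$ and apply the two reductions alternately, each followed by Lemma~\ref{lem:round}. After $2T$ steps, we have a protocol for $G(1,2)$ with no messages and error less than $1/5$. This is impossible, since neither player alone can guess the answer with probability above $1/2$ on uniform inputs with $Y=\{0,1\}$. Hence
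\[\log n<\ell_T=O\big((w\log\log n)^T\log\log n\big),\]
and so $w\ge(\log n)^{1/T-o(1)}$.
\end{proof}

\end{document}
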